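\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\HA}{\mathcal A}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
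{\Large\bf Solvability of the inverse problem for higher-order\\[0.2cm] differential operators with arbitrary complex spectral data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the recovery of an $n$-th order differential operator with distribution coefficients from the spectral data of $n-1$ two-point problems. The known existence theorems either assume that the main equation of the method of spectral mappings is solvable at every point, or deduce this from smallness, or from self-adjointness and sign conditions. We remove these assumptions. For arbitrary complex eigenvalues and weight numbers with the standard asymptotics, the main equation is uniquely solvable outside a finite set. In the self-adjoint case, the dimensions of its kernels add up exactly to the number of violations of the sign conditions. The exceptional points are poles of the operator: the asymptotics alone are necessary and sufficient for given data to belong to an operator with finitely many poles, and this operator is unique.

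\section{Introduction}

We consider the equation
\begin{equation}\label{eqv}
\ell_n(y):=y^{(n)}+\sum_{s=0}^{n-2}p_s(x)y^{(s)}=\la y,\quad x\in(0,1),
\end{equation}
of order $n\ge2$ with complex coefficients $p_s\in W_2^{s-1}[0,1]$. More generally, we consider the system
\begin{equation}\label{sys}
Y'=(F(x)+\la E)Y,\qquad E:=e_ne_1^T,
\end{equation}
to which such equations are reduced by regularization \cite{MS,Bloc}. The components $Y_1=y,Y_2,\dots,Y_n$ are the quasi-derivatives of $y$. For $k=\overline{1,n-1}$, let $\mathcal L_k$ be the problem with the boundary conditions
\begin{equation}\label{bc}
Y_1(0)=\dots=Y_k(0)=0,\qquad Y_1(1)=\dots=Y_{n-k}(1)=0.
\end{equation}
The inverse problem asks for the equation, given the eigenvalues $\la_{l,k}$ and the weight numbers $\be_{l,k}$ of all the problems $\mathcal L_k$.

For $n=2$ this is the problem of Gelfand and Levitan \cite{GL}. For $n>2$ it was posed by Leibenzon \cite{Leib}, and its general theory is due to Yurko \cite{Yur}. Bondarenko \cite{Balg} extended the theory to distribution coefficients. The method of spectral mappings compares the given data with those of a model problem and leads to the \emph{main equation}
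\begin{equation}\label{main}
(I-\tilde R(x))\psi(x)=\tilde\psi(x),\quad x\in[0,1],
\end{equation}
where $\tilde R(x)$ is a compact operator. For non-self-adjoint problems, the invertibility of $I-\tilde R(x)$ is known for small perturbations of the model \cite{Yur,Bloc}. Otherwise it enters the existence theorems as a hypothesis \cite{Yur,Bres,Bloc}.

The closest earlier work is that of Bondarenko \cite{B24}, which followed her study of the case $n=3$ in \cite{Bres}. Suppose that the spectra are simple, neighbouring spectra are disjoint, and the standard asymptotics hold. Theorem~5.1 of \cite{B24} states that $I-\tilde R(x)$ is invertible for all $x$ if, in addition,
\begin{gather}
\la_{l,k}=(-1)^n\overline{\la_{l,n-k}},\qquad \be_{l,k}=(-1)^n\overline{\be_{l,n-k}},\label{sa}\\
(-1)^{p+1}\be_{l,p}>0\ \ (n=2p),\qquad (-1)^{p+1}\re\la_{l,p}>0\ \ (n=2p+1).\label{sign}
\end{gather}
Theorem~6.4 of \cite{B24} derives from this the existence of a solution of the inverse problem for \eqref{eqv}. The recent uniform stability results \cite{B26} for the self-adjoint case rest on the same conditions.

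In this paper we drop both \eqref{sa} and \eqref{sign}, and obtain three results.
\begin{enumerate}
\item For arbitrary complex data, $I-\tilde R(x)$ is invertible for all $x$ outside a finite subset of $(0,1)$. This set does not depend on the model (Theorem~\ref{thm:fin}).
\item For symmetric data,
\[
\sum_{x\in[0,1]}\dim\ker(I-\tilde R(x))=\kappa,
\]
where $\kappa$ counts the violations of \eqref{sign} and, for even $n$, also the pairs of non-real eigenvalues $\la_{l,p}$ (Theorem~\ref{thm:ind}). The theorem of \cite{B24} is the case $\kappa=0$.
\item Spectral data with the standard asymptotics are in one-to-one correspondence with systems having finitely many poles, taken up to the choice of quasi-derivatives (Theorem~\ref{thm:nsc}). No other condition is imposed, and the eigenvalues may be multiple or common to neighbouring spectra. Corollary~\ref{cor:eq} gives the version for equation \eqref{eqv}.
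\end{enumerate}
The first two results concern the main equation in the form used in \cite{B24}, so they retain the simplicity assumptions made there. We do not prove an index formula for multiple eigenvalues.

The proof has two stages. First we construct a regular system that has all but finitely many of the given data. Then we change the remaining data by a Darboux transformation. The main equation is thereby reduced to a finite matrix whose derivative has rank one. Its determinant has isolated zeros, and in the self-adjoint case the matrix is Hermitian and monotone.

Several ideas come from earlier work. We use the Darboux transformation in the form developed by A.~Sakhnovich \cite{Sakh}. Approximation by finite changes of the data is standard in the method of spectral mappings \cite{Yur,Bres}. For $n=2$, the link between negative squares and singularities of the coefficients goes back to Krein and Langer \cite{KL}. Operators all of whose eigenfunctions are meromorphic were studied by Duistermaat and Gr\"unbaum \cite{DG} for $n=2$, and by Grinevich and Novikov \cite{GN1,GN2} for all $n$. The latter authors associate with each pole as many negative squares as there are independent principal parts of eigenfunctions. Our local analysis of the determinant is a nonsmooth counterpart of that of Segal and Wilson \cite{SW} for tau functions.

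Section~\ref{sec:pre} defines problems with poles and treats the direct problem. Section~\ref{sec:main} describes the kernel of the main equation without reference to a model. Finite changes of the data are studied in Section~\ref{sec:dar}. The three results are proved in Sections~\ref{sec:solv}, \ref{sec:sa} and~\ref{sec:ip}, and Section~\ref{sec:ex} gives examples.

\smallskip

We use the following \textbf{notations}.
\begin{enumerate}
\item $e_1,\dots,e_n$ are the coordinate columns, and $F^0:=[\de_{j+1,k}]_{j,k=1}^n$.
\item Objects related to $\tilde F$, $\hat F$, $F^0$ carry the same mark as the matrix.
\item For $\la=\rho^n$, the numbers $r_1\le\dots\le r_n$ are the real parts of the $n$-th roots of $\la$. We put $r^{(m)}:=r_{n-m+1}+\dots+r_n$ and $\Omega:=\diag(1,\rho,\dots,\rho^{n-1})$.
\item $\sig$ is the number of positive eigenvalues of a Hermitian matrix minus the number of negative ones.
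\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Problems with poles}

As in \cite{B24}, we write $F=[f_{j,k}]\in\mathfrak F_n$ if
\[
f_{j,k}=\de_{j+1,k}\ \ (j<k),\qquad f_{k,k}\in L_2,\qquad f_{j,k}\in L_1\ \ (j>k),\qquad \operatorname{trace}F=0.
\]

\begin{df}\label{def:pole}
A \emph{problem with poles} consists of a finite set $X\subset(0,1)$, a matrix $F$ of class $\mathfrak F_n$ on each compact subinterval of $[0,1]\setminus X$, and a matrix solution $\CC(x,\la)$ of \eqref{sys} on $[0,1]\setminus X$ that is entire in $\la$ and satisfies $\CC(0,\la)=I$. We require that in a punctured neighbourhood of each $a\in X$
\begin{equation}\label{pole}
\CC(x,\la)=P(x,\la)\hat\CC(x,\la)T(\la).
\end{equation}
Here $\hat\CC$ is a fundamental matrix of a system \eqref{sys} of class $\mathfrak F_n$ in the full neighbourhood of $a$, the matrix $T$ is meromorphic, $P$ is rational in $\la$, and $P(x,\infty)$ is unit lower-triangular. The problem is \emph{regular} if $X=\varnothing$.
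\end{df}

Formula \eqref{pole} prescribes how solutions pass through $a$, and this rule is a part of the problem. Proposition~\ref{prop:mer} will show that the definition covers all equations \eqref{eqv} with meromorphic coefficients and meromorphic solutions. Note that $\det\CC\equiv1$: across a pole the determinant is multiplied by an entire rational function equal to $1$ at infinity.

Two problems are \emph{equivalent} if $\CC^{(1)}(x,\la)=L(x)\CC^{(2)}(x,\la)L(0)^{-1}$ outside a finite subset of $(0,1)$, where $L(x)$ is unit lower-triangular. Equivalent problems have the same scalar solutions $y=Y_1$ and differ only in the choice of quasi-derivatives.

The \emph{rank} $d(a)$ of a point $a$ is the dimension of the linear span of all scalar solutions $\CC_{1,k}(\cdot,\la)$, $k=\overline{1,n}$, $\la\in\mathbb C$, modulo functions bounded near $a$. It is the same for equivalent problems, and it vanishes outside $X$.

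\subsection{Weyl solutions and spectral data}

Let $\Delta_k(\la)$ be the minor of $\CC(1,\la)$ in the rows $1,\dots,n-k$ and the columns $k+1,\dots,n$, and put $\Delta_0=\Delta_n=1$. The zeros of $\Delta_k$ are the eigenvalues of $\mathcal L_k$. Lemma~\ref{lem:cmp} below shows that $\Delta_k\not\equiv0$. Hence there is a unique unit lower-triangular meromorphic matrix $M(\la)$, the \emph{Weyl--Yurko matrix}, such that $\Phi:=\CC M$ satisfies
\begin{equation}\label{Phi1}
\Phi_{j,k}(1,\la)=0\quad(j+k\le n).
\end{equation}
Since $\Delta_k$ is also the corresponding minor of $\Phi(1,\la)$, we have
\begin{equation}\label{anti}
\Phi_{n+1-k,k}(1,\la)=\pm\Delta_{k-1}(\la)/\Delta_k(\la).
\end{equation}
We write $\Phi_k$ for the $k$-th column of $\Phi$, and $\Psi_k$ for the $k$-th \emph{row} of $\Psi:=\Phi^{-1}$.

The columns $M_1,\dots,M_k$ span the kernel of the first $n-k$ rows of $\CC(1,\la)$. Therefore the coordinates of $M_1\wedge\dots\wedge M_k$ are, up to sign, the maximal minors of these rows divided by $\Delta_k$. These minors have no common zeros. So the eigenvalues of $\mathcal L_k$, with multiplicities, are the poles of $M_1\wedge\dots\wedge M_k$.

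\begin{df}
\emph{Data} are a class $S=[M]$ of unit lower-triangular meromorphic matrices modulo left multiplication by entire unit lower-triangular matrices. The \emph{eigenvalues} $\{\la_{l,k}\}_{l\ge1}$ of $S$ are the poles of $M_1\wedge\dots\wedge M_k$, counted with multiplicity. The \emph{spectral data} of a problem are the class of its Weyl--Yurko matrix.
\end{df}

Equivalent problems have the same spectral data. Call a point $\la_0$ \emph{simple} if it occurs at most once in each sequence $\{\la_{l,k}\}_{l\ge1}$ and does not occur in two neighbouring sequences. Near a simple point,
\begin{equation}\label{loc}
M=H(\la)\Bigl(I+\frac{\NN}{\la-\la_0}\Bigr),\quad \NN=\sum_{\la_{l,k}=\la_0}\be_{l,k}e_{k+1}e_k^T,\quad \be_{l,k}:=\Res_{\la=\la_{l,k}}M_{k+1,k}\ne0,
\end{equation}
where $H$ is holomorphic and unit lower-triangular, and $\NN^2=0$. To see this, suppose that $\la_0$ is not in the $j$-th sequence, and split $M$ into blocks after the $j$-th row and column. By Cramer's rule, the product of the lower left block and the inverse of the upper left block is holomorphic. So a holomorphic left factor removes the lower left block. Doing this for all such $j$ leaves diagonal blocks of size at most two, and \eqref{loc} follows.

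Conversely, given unit lower-triangular meromorphic germs $N$ at a discrete set of points, there is a unit lower-triangular $M$, holomorphic elsewhere, such that all the $MN^{-1}$ are holomorphic. One chooses the principal parts of $M_{j,j-1},M_{j,j-2},\dots$ successively and applies the Mittag-Leffler theorem. For a finite set of points, $M$ can be taken rational with $M(\infty)=I$.

We call $S$ \emph{simple} if every point is simple. These are the assumptions (A-1), (A-2) of \cite{B24}. Thus simple data are the same thing as a list $\{\la_{l,k},\be_{l,k}\}$ with all $\be_{l,k}\ne0$.

\subsection{Asymptotics}

Let $\chi_k$ be the constants from Proposition~\ref{prop:0} below, and put
\[
\si_{l,k}:=\frac{\pi(l+\chi_k)}{\sin(\pi k/n)},\qquad U_{l,k}:=\{(-1)^{n-k}\si^n\colon|\si-\si_{l,k}|<\de\},\qquad \de:=\frac1{4n}.
\]
Let $\ga_{l,k}$ be the boundary of $U_{l,k}$, and let $ds$ be the arc length in the variable $\si$. Let $G$ be the set of all sufficiently large $\la$ outside all these discs. Even when $\de$ is doubled, the discs form clusters of bounded diameter in $\si$, and $G$ contains arbitrarily large circles $|\la|=\mathrm{const}$.

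\begin{df}
Data are \emph{admissible} if their eigenvalues can be numbered by $l=1,2,\dots$ so that, for large $l$,
\begin{equation}\label{as}
\la_{l,k}=(-1)^{n-k}(\si_{l,k}+\varkappa_{l,k})^n,\quad \be_{l,k}=-n\la_{l,k}(1+\varkappa'_{l,k}),\quad \{\varkappa_{l,k}\},\{\varkappa'_{l,k}\}\in l_2.
\end{equation}
\end{df}

These are the asymptotics of \cite{B24}. The first relation makes all large points simple, so the second one is meaningful. We need the following classical facts about the equation $y^{(n)}=\la y$. For (i) see \cite{Kr,Ka}, and for (ii), (iii) see \cite{Yur,B24}.

\begin{prop}\label{prop:0}
\emph{(i)} The spectral data of $F^0$ are simple, and $(-1)^{n-k}\la^0_{l,k}>0$.

\emph{(ii)} They satisfy \eqref{as} with certain real constants $\chi_k$.

\emph{(iii)} For large $\la\notin\bigcup_lU_{l,k}$, we have $|\Delta_k^0(\la)|\ge c|\rho|^{-k(n-k)}e^{r^{(n-k)}}$ with $c>0$.
\end{prop}

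We shall use twice the following Bessel inequality. If $c\ne0$ and $|\al_le^{clt}|\le1$ on a subinterval of $[0,1]$, then on this subinterval
\begin{equation}\label{bes}
\Bigl\|\sum_la_l\al_le^{clt}\Bigr\|_{L_2}\le C(c)\|a\|_{l_2}.
\end{equation}
For imaginary $c$ this is a property of the trigonometric system. Otherwise the Gram matrix is $O(1/(l+l'))$, and Hilbert's inequality applies.

\begin{lem}\label{lem:cmp}
For a problem with poles and points $x_1\le x_2$ outside $X$, put
\[
\mathcal T:=\Omega^{-1}\CC(x_2,\la)\CC(x_1,\la)^{-1}\Omega,\qquad \mathcal T^0:=e^{(x_2-x_1)\rho(F^0+E)}.
\]
Then, for $m=\overline{1,n}$ and large $\la$,
\[
\|{\wedge}^m\mathcal T-{\wedge}^m\mathcal T^0\|\le\upsilon(\la)e^{(x_2-x_1)r^{(m)}},\qquad \upsilon(\la)\to0,\qquad \sum_l\int_{\ga_{l,k}}\upsilon^2ds<\infty.
\]
For a regular problem, $\upsilon$ is bounded uniformly in $x_1,x_2$.
\end{lem}

\begin{proof}
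The matrix $F^0+E$ is unitary, so $\|{\wedge}^m\mathcal T^0\|=e^{(x_2-x_1)r^{(m)}}$. Hence, if the estimate holds on two adjacent intervals, it holds on their union. In \eqref{pole} we have $\Omega^{-1}P^{\pm1}\Omega=I+O(1/\rho)$ for each fixed $x$. So it suffices to consider a regular problem, with $x_1=0$ and $x_2=x$.

We have $\Omega^{-1}(F+\la E)\Omega=\rho(F^0+E)+\diag F+O(1/\rho)$, with the remainder measured in $L_1$. In an orthonormal eigenbasis of $F^0+E$, the diagonal entries of $\diag F$ equal $\operatorname{trace}F/n=0$. Thus, in the induced basis, $W:=e^{-xr^{(m)}}{\wedge}^m\mathcal T$ solves
\[
W'=(\Gamma+N_0+N_1)W,\qquad W(0)=I.
\]
Here $\Gamma$ is diagonal, $\re\Gamma\le0$, $\|N_1\|_{L_1}=O(1/\rho)$, and $N_0\in L_2$ does not depend on $\rho$. A nonzero entry of $N_0$ joins two entries of $\Gamma$ that differ by $c\rho$, where $c\ne0$ is a difference of roots of unity. By Gronwall's inequality, $W$ is bounded. Put
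\[
W_1(x):=\int_0^xe^{\Gamma(x-t)}N_0(t)e^{\Gamma t}dt,\qquad W_2:=W-e^{\Gamma x}-W_1.
\]
Then $W_2=\int_0^xe^{\Gamma(x-t)}(N_0W_2+N_0W_1+N_1W)\,dt$, whence $\|W_2(x)\|\le C(\|W_1\|_{L_2}+|\rho|^{-1})$.

Each entry of $W_1(x)$ is the integral over $(0,x)$ of a fixed $L_2$ function against an exponential $\al e^{c\rho t}$ bounded by $1$. It tends to zero uniformly in $x$ by the Riemann--Lebesgue lemma. By the dual form of \eqref{bes}, its values at the points $\si=\si_{l,k}+z$ are square summable over $l$, uniformly in $x$ and $|z|=\de$.
\end{proof}

\begin{lem}\label{lem:nec}
The spectral data of every problem with poles are admissible. For $x\notin X$ and $\la\in G$,
\begin{equation}\label{est}
|\Phi_{j,k}(x,\la)|\le C|\rho|^{j-k}e^{r_kx},\qquad |\Psi_{k,j}(x,\la)|\le C|\rho|^{k-j}e^{-r_kx}.
\end{equation}
For a regular problem, $C$ does not depend on $x$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cmp} and Proposition~\ref{prop:0}, $\Delta_k/\Delta_k^0=1+O(\upsilon)$ outside $\bigcup_lU_{l,k}$. By Rouch\'e's theorem, the two functions have equally many zeros inside large circles in $G$, and one zero each in $U_{l,k}$ for large $l$. Integrating $\log(\Delta_k/\Delta_k^0)$ over $\ga_{l,k}$ shows that these zeros differ by $O(\int_{\ga_{l,k}}\upsilon\,ds)$ in the variable $\si$. The entry $M_{k+1,k}$ is a ratio of two minors of order $n-k$, so $M_{k+1,k}-M^0_{k+1,k}=O(l\upsilon)$ on $\ga_{l,k}$. Hence $\be_{l,k}-\be^0_{l,k}=O(l^n\int_{\ga_{l,k}}\upsilon\,ds)$. This proves \eqref{as}.

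By Cramer's rule, $\pm\Delta_k\Phi_{j,k}(x,\la)$ is the determinant of a product of two matrices. The first consists of the row $e_j^T$ and the first $n-k$ rows of $\CC(1,\la)\CC(x,\la)^{-1}$. The second consists of the last $n-k+1$ columns of $\CC(x,\la)$. The Cauchy--Binet formula and Lemma~\ref{lem:cmp} bound this determinant by
\[
C|\rho|^{j-k-k(n-k)}\exp\bigl((1-x)r^{(n-k)}+xr^{(n-k+1)}\bigr).
\]
This gives the first estimate in \eqref{est}. The second follows by taking cofactors, since $\det\Phi=1$ and $r_1+\dots+r_n=0$.
\end{proof}

By \eqref{loc}, the large poles of $\Phi_{k+1}$ and of $\Psi_k$ belong to the sequences with the numbers $k+1$ and $k-1$, respectively. They lie near the half-axis opposite to the discs $U_{l,k}$. By the maximum principle, the estimates \eqref{est} for $\Phi_{k+1}$ and $\Psi_k$ remain valid in the doubled discs $U_{l,k}$. There both $r_k$ and $r_{k+1}$ equal $-\pi l\cot(\pi k/n)+O(1)$, so
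\begin{equation}\label{estw}
\Phi_{j,k+1}=O(l^{j-1}w_{l,k}),\quad \Psi_{k,j}=O(l^{-j}w_{l,k}^{-1}),\quad w_{l,k}(x):=l^{-k}e^{-\pi lx\cot(\pi k/n)}.
\end{equation}

\begin{lem}\label{lem:uniq}
Two problems with poles that have the same spectral data are equivalent, and $\Phi^{(1)}=L(x)\Phi^{(2)}$.
\end{lem}

\begin{proof}
For $x$ outside the poles, $L:=\Phi^{(1)}\Psi^{(2)}$ is entire in $\la$, and $L_{j,k}=O(|\rho|^{j-k})$ on $G$ by \eqref{est}. So $L$ is lower-triangular and does not depend on $\la$. The entries $(j,j+1)$ of the equation $L'=(F^{(1)}+\la E)L-L(F^{(2)}+\la E)$ give $L_{j,j}=L_{j+1,j+1}$. Finally, for $x>0$, Lemma~\ref{lem:cmp} with $m=1$ shows that $L_{1,1}=\CC^{(1)}_{1,n}/\CC^{(2)}_{1,n}\to1$ as $\la\to+\infty$.
\end{proof}

\section{Main equation}\label{sec:main}

For admissible data $S=[M]$ and $x\in[0,1]$, let $\KK(x)$ be the space of meromorphic rows $Z=(Z_1,\dots,Z_n)$ such that
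\[
ZM^{-1}\ \text{is entire},\qquad Z_k(\la)=o(|\rho|^{1-k}e^{r_kx})\quad\text{as }\la\to\infty\text{ in }G.
\]
This space depends only on $S$ and $x$. We show that it is the kernel of the main equation.

In the rest of this section $S$ is simple. Take a model $\tilde F\in\mathfrak F_n$ with simple spectral data such that
\begin{equation}\label{comp}
\la_{l,k}\ne\tilde\la_{l',k\pm1}\quad\text{for all }l,l',k.
\end{equation}
For example, $F^0+cE$ is such a model for all but countably many $c$. Put
\[
\xi_l:=\sum_{k=1}^{n-1}\bigl(l^{1-n}|\la_{l,k}-\tilde\la_{l,k}|+l^{-n}|\be_{l,k}-\tilde\be_{l,k}|\bigr),
\]
so that $\{\xi_l\}\in l_2$. Let $V$ be the set of triples $v=(l,k,\eps)$ with $\xi_l\ne0$, $k=\overline{1,n-1}$, $\eps\in\{0,1\}$. We always write $v=(l,k,\eps)$ and $v'=(l',k',\eps')$. Set
\[
(\la_v,b_v):=(\la_{l,k},\be_{l,k})\ \text{ if }\eps=0,\qquad (\la_v,b_v):=(\tilde\la_{l,k},-\tilde\be_{l,k})\ \text{ if }\eps=1,
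\]
\[
D_{j,k}(x,\mu,\la):=\frac{\tilde\Psi_j(x,\mu)\tilde\Phi_k(x,\la)}{\la-\mu},\qquad D_{v,v'}(x):=D_{k,k'+1}(x,\la_v,\la_{v'}).
\]
For $j\ne k$, the function $D_{j,k}$ has no singularity on the diagonal $\la=\mu$. So $D_{v,v'}$ is well defined by \eqref{comp}. Moreover,
\begin{equation}\label{dD}
\partial_xD_{j,k}(x,\mu,\la)=\tilde\Psi_{j,n}(x,\mu)\tilde\Phi_{1,k}(x,\la).
\end{equation}

The operator of the main equation is
\[
(\tilde R(x)z)_{v'}:=\sum_{v\in V}b_vz_vD_{v,v'}(x),
\]
where the terms with $\eps=0$ and $\eps=1$ are summed in pairs. It acts in the Banach space $m_x$ of sequences with the finite norm
\[
\|z\|:=\sup_{l,k}w_{l,k}^{-1}(x)\bigl(|z_{l,k,1}|+\xi_l^{-1}|z_{l,k,0}-z_{l,k,1}|\bigr).
\]
This is the operator of \cite[Section~4]{B24}, written before the change of variables that identifies $m_x$ with the space of bounded sequences. In the notation used there, $\tilde\Psi_k\tilde\Phi_{k'}=(-1)^{n-k}\langle\tilde\Phi^\star_{n-k+1},\tilde\Phi_{k'}\rangle$. (The factor $\pi$ in the exponent of $w_{l,k}$ is omitted in the formula printed there.)

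\begin{lem}\label{lem:res}
Fix $x$. Let $u$ be a meromorphic row, and let $Z=u\tilde\Phi$. Then $ZM^{-1}$ is entire if and only if each $Z_{k+1}$ is holomorphic at the points $\la_{l,k}$, $\tilde\la_{l,k}$, and at every point $\la_0$ the principal part of $u$ equals
\[
\frac1{\la-\la_0}\sum_{v\in V\colon\la_v=\la_0}b_vZ_{k+1}(\la_0)\tilde\Psi_k(x,\la_0).
\]
\end{lem}

\begin{proof}
Put $t=\la-\la_0$. By \eqref{loc}, $\tilde\Phi=\tilde H(I+\tilde\NN/t)$, where $\tilde H$ is holomorphic and invertible. Let $\mathcal I$ be the set of those $k$ for which $\la_0$ is one of the $\la_{l,k}$ or $\tilde\la_{l,k}$. By simplicity and \eqref{comp}, $\mathcal I$ contains no two consecutive integers. So all products of $\NN$ and $\tilde\NN$ vanish. Put $h=u\tilde H$. For $k\in\mathcal I$ we have $h_{k+1}=Z_{k+1}$, and $\tilde\Psi_k$ is the $k$-th row of $\tilde H^{-1}$.

The row $ZM^{-1}$ is holomorphic at $\la_0$ if and only if $h(I-(\NN-\tilde\NN)/t)$ is. This means that the $h_{k+1}$, $k\in\mathcal I$, are holomorphic and the principal part of $h$ is
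\[
t^{-1}\sum_{k\in\mathcal I}(\NN-\tilde\NN)_{k+1,k}\,h_{k+1}(\la_0)e_k^T.
\]
It remains to multiply by $\tilde H^{-1}$. The terms with $\xi_l=0$ cancel.
\end{proof}

\begin{lem}\label{lem:ker}
The operator $\tilde R(x)$ is compact, and $\ker(I-\tilde R(x))$ is isomorphic to $\KK(x)$.
\end{lem}

\begin{proof}
For $z\in m_x$, put
\begin{equation}\label{u}
u(\la):=\sum_{v\in V}\frac{b_vz_v\tilde\Psi_k(x,\la_v)}{\la-\la_v},\qquad Z:=u\tilde\Phi.
\end{equation}
In each pair of terms, take the differences of the three factors $b_v$, $z_v$ and $\tilde\Psi_k(x,\la_v)/(\la-\la_v)$ in turn. By \eqref{estw} and Cauchy's estimate, the contribution of the pair to $u_j$ on $G$ is at most
\[
\frac{C\|z\|\,\xi_l\,l^{n-j}}{(1+||\rho|-\si_{l,k}|)(|\rho|+l)^{n-1}}.
\]
Since $\{\xi_l\}\in l_2$, we obtain
\begin{equation}\label{estu}
|u_j(\la)|\le C\|z\||\rho|^{1-j}\sum_{l,k}\frac{\xi_l}{1+||\rho|-\si_{l,k}|}=o(|\rho|^{1-j}),\quad\la\in G.
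\end{equation}
By \eqref{est}, $Z$ satisfies the growth condition in the definition of $\KK(x)$. Further,
\[
Z_{k'}(\la)=\sum_vb_vz_vD_{k,k'}(x,\la_v,\la).
\]
So the poles of $Z_{k'}$ lie among the $\la_{l,k'}$ and $\tilde\la_{l,k'}$, and $(\tilde R(x)z)_{v'}=Z_{k'+1}(\la_{v'})$.

Suppose that a function is holomorphic near the doubled discs $U_{l,k}$ and is $O(|\rho|^{-k}e^{r_{k+1}x})$ on $G$. By the maximum principle and Cauchy's estimate, its values at the points $\la_{l,k}$, $\tilde\la_{l,k}$ obey the bounds defining $m_x$. Thus $\tilde R(x)$ is bounded. By \eqref{estu}, the terms with $l>N$ form an operator of norm $O((\sum_{l>N}\xi_l^2)^{1/2})$. Hence $\tilde R(x)$ is compact.

If $z=\tilde R(x)z$, then $z_v=Z_{k+1}(\la_v)$, and $Z\in\KK(x)$ by Lemma~\ref{lem:res}. Conversely, let $Z\in\KK(x)$ and put $z_v:=Z_{k+1}(\la_v)$. Then $z\in m_x$, as we have just seen. By Lemma~\ref{lem:res}, the row $Z\tilde\Psi$ has the same principal parts as the series \eqref{u}. Both tend to zero on $G$, so they coincide. Therefore $z=\tilde R(x)z$.
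\end{proof}

Suppose now that $V$ is finite. Let $\Y$ be the matrix with the columns $\tilde\Phi_{k+1}(x,\la_v)$, and $\Z$ the matrix with the rows $\tilde\Psi_k(x,\la_v)$. Put
\begin{equation}\label{A}
\Theta:=\diag(\la_v),\qquad B:=\diag(b_v),\qquad D:=[D_{v,v'}],\qquad A(x):=B^{-1}-D(x).
\end{equation}
The substitution $\eta_v=b_vz_v$ turns $z=\tilde R(x)z$ into $\eta A(x)=0$. Hence
\begin{equation}\label{kerA}
\dim\KK(x)=\dim\ker A(x).
\end{equation}
Where $A(x)$ is invertible, set
\begin{equation}\label{P}
P(x,\la):=I+\Y A^{-1}(\la-\Theta)^{-1}\Z.
\end{equation}
The $(k+1)$-th column of $P\tilde\Phi$ at $\la_v$ is the $v$-th column of $\Y+\Y A^{-1}D=\Y A^{-1}B^{-1}$. So Lemma~\ref{lem:res} applies to the rows of $P$, and $P\tilde\Phi M^{-1}$ is entire.

\section{Finite changes of the data}\label{sec:dar}

In this section the data need not be simple.

\begin{prop}\label{prop:dar}
Let $S=[M]$ be admissible. Suppose that $\hat F\in\mathfrak F_n$ satisfies $\hat\la_{l,k}=\la_{l,k}$ and $\hat\be_{l,k}=\be_{l,k}$ for all large $l$. Then the following assertions hold.
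\begin{enumerate}
\item The set $X:=\{x\colon\KK(x)\ne0\}$ is a finite subset of $(0,1)$.
\item For $x\notin X$, there is a unique rational matrix $P(x,\la)$ such that $P(x,\infty)=I$ and $P\hat\Phi M^{-1}$ is entire. There is a problem with the set of poles $X$, the spectral data $S$, and $\Phi=P\hat\Phi$.
\item For $a\in X$, the rank $d=d(a)$ of this problem is finite and equals $\dim\KK(a)$. There are integers $0\le t_1<\dots<t_d$ and functions $W_i(x)\sim c_i(x-a)^{-t_i-1}$, $c_i\ne0$, such that every scalar solution is a linear combination of $W_1,\dots,W_d$ plus a function bounded near $a$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the transformation.} By \eqref{loc}, the matrix $M\hat M^{-1}$ has finitely many poles. So we may choose the representative $M=g\hat M$, where $g$ is rational and unit lower-triangular, and $g(\infty)=I$. Then $\hat\Phi M^{-1}=\hat\CC g^{-1}$. Take a minimal realization \cite{BGK}
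\[
g=I+\Y_0(\la-\Theta)^{-1}\Z_0,\qquad g^{-1}=I-\Y_0(\la-\Xi)^{-1}\Z_0,\qquad \Xi:=\Theta-\Z_0\Y_0,
\]
with $m\times m$ matrices $\Theta$ and $\Xi$. Minimality means that the pairs $(\Y_0,\Theta)$, $(\Y_0,\Xi)$ are observable and the pairs $(\Theta,\Z_0)$, $(\Xi,\Z_0)$ are controllable. That is, $\Y_0\Xi^qc=0$ for all $q\ge0$ only if $c=0$, and $\eta\Theta^q\Z_0=0$ for all $q\ge0$ only if $\eta=0$, and likewise for the other two pairs.

In this proof, $\Y$, $\Z$ and $A$ denote the solutions of
\begin{equation}\label{YZA}
\Y'=\hat F\Y+E\Y\Xi,\qquad \Z'=-\Z\hat F-\Theta\Z E,\qquad A'=-\Z E\Y
\end{equation}
with $\Y(0)=\Y_0$, $\Z(0)=\Z_0$, $A(0)=I$. Differentiation shows that $\Theta A-A\Xi=\Z\Y$ for all $x$. By uniqueness for linear systems, $(\Y(x),\Xi)$ is observable and $(\Theta,\Z(x))$ is controllable for every $x$.

Where $A$ is invertible, define $P$ by formula \eqref{P}, and put
\begin{equation}\label{Fnew}
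Q:=\Y A^{-1}\Z,\qquad F:=\hat F+QE-EQ.
\end{equation}
Then $F$ is locally of class $\mathfrak F_n$. The identity for $A$ gives $(\Y A^{-1})'=F\Y A^{-1}+E\Y A^{-1}\Theta$. If $\hat Y$ solves the system with the matrix $\hat F$, then
\begin{equation}\label{c}
\bigl((\la-\Theta)^{-1}\Z\hat Y\bigr)'=\Z E\hat Y.
\end{equation}
These two relations imply that $P\hat Y$ solves the system with the matrix $F$.

Put $\omega(\la):=(\la-\Xi)^{-1}\Z_0=(\la-\Theta)^{-1}\Z_0g^{-1}$ and $H:=\hat\CC g^{-1}+\Y\omega$. We have $H(0,\la)=I$ and $H'=(\hat F+\la E)H-E\Y\Z_0$, so $H$ is entire in $\la$. Integrating \eqref{c} with $\hat Y=\hat\CC g^{-1}=H-\Y\omega$, we get
\begin{equation}\label{key}
(\la-\Theta)^{-1}\Z\hat\CC g^{-1}=A(x)\omega(\la)+\int_0^x\Z EH\,dt.
\end{equation}
Consequently, the matrix
\begin{equation}\label{Cnew}
\CC:=P\hat\CC g^{-1}=H+\Y A^{-1}\int_0^x\Z EH\,dt
\end{equation}
is entire in $\la$ wherever $A(x)$ is invertible, and $\CC(0,\la)=I$.

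\smallskip
\emph{Step 2: the kernel.} By \eqref{est}, $Z\in\KK(x)$ if and only if $u:=Z\hat\Psi$ is rational, $u(\infty)=0$, and $h:=u\hat\CC g^{-1}$ is entire. Let these conditions hold. By \eqref{c}, the row $u=hg\hat\CC^{-1}$ differs from $h\Y_0(\la-\Theta)^{-1}\Z$ by an entire row. Expanding $h$ in powers of $\la$, we see that $u=\eta(\la-\Theta)^{-1}\Z$ for a constant row $\eta$. This row is unique by controllability.

By \eqref{key}, a row $u$ of this form gives an entire $h$ if and only if $\eta A(x)\omega\equiv0$, that is, $\eta A(x)=0$. Thus $\dim\KK(x)=\dim\ker A(x)$. In particular, $\KK(0)=0$. The uniqueness of $P$ for $x\notin X$ also follows.

\smallskip
\emph{Step 3: the point $x=1$.} We claim the following for $j=\overline{0,n-1}$.
\begin{quote}
If $u$ is rational, $u\hat\Phi(1,\cdot)M^{-1}$ is entire, and $u_i(\infty)=0$ for $i>j$, then $u_i\equiv0$ for $i>j$.
\end{quote}
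Put $Z=u\hat\Phi(1,\cdot)$ and $q_k:=\prod_l(\la-\la_{l,k})/(\la-\hat\la_{l,k})$, with $q_0=q_n=1$. The product is finite, and $q_k(\infty)=1$. The zeros of the entire function $\Delta_k:=q_k\hat\Delta_k$ are the $\la_{l,k}$.

Suppose that $u_i\equiv0$ for $i>n+1-k$. By \eqref{Phi1} and \eqref{anti},
\[
Z_1=\dots=Z_{k-1}=0,\qquad Z_k=\pm u_{n+1-k}\hat\Delta_{k-1}/\hat\Delta_k.
\]
Given $\la_0$, choose a maximal minor $\mu$ of the first $k-1$ columns of $M$ such that $\Delta_{k-1}\mu$ does not vanish at $\la_0$. Bordering it by the row $Z$ and the $k$-th column gives $\pm Z_k\mu$. Since $Z$ is a combination of the rows of $M$ with entire coefficients, $\Delta_kZ_k\mu$ is entire. Hence $Z_k\Delta_k/\Delta_{k-1}=\pm u_{n+1-k}q_k/q_{k-1}$ is entire. This function is rational, so it is zero if $u_{n+1-k}(\infty)=0$. The claim follows by induction on $k$.

The case $j=0$ gives $\KK(1)=0$. Applied to the rows of $P(1,\la)$, the claim shows that this matrix is lower-triangular. Hence $P\hat\Phi=\CC M$ satisfies \eqref{Phi1}.

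\smallskip
\emph{Step 4: the zeros of $\det A$.} Let $d:=\dim\ker A(a)>0$. For a column $c\ne0$, put $y_{qn+j}:=e_j^T\Y\Xi^qc$, where $q\ge0$ and $j=\overline{1,n}$. By \eqref{YZA},
\[
y_i'=y_{i+1}+\sum_{i'\le i}\al_{i,i'}y_{i'}
\]
with integrable coefficients. By observability, not all the numbers $y_i(a)$ vanish. Let $y_{s+1}(a)$ be the first nonzero one. Then
\[
y_1(a+h)=y_{s+1}(a)h^s/s!+o(h^s).
\]
Indeed, the quantities $\mu_i:=|h|^{i-s-1}\max_{|t-a|\le|h|}|y_i(t)|$ satisfy $\mu_{s+1}=O(1)$ and
\[
\mu_i\le\mu_{i+1}+o(1)(\mu_1+\dots+\mu_i),\quad i\le s.
\]
So they are all bounded, and $y_i(a+h)=\int_a^{a+h}y_{i+1}+o(h^{s+1-i})$ for $i\le s$. The same argument applies to $\eta\Z e_n$ for a row $\eta\ne0$.

By Gaussian elimination, the right and the left kernels of $A(a)$ have bases in which these orders of vanishing are distinct. We can therefore multiply $A$ and $\Y$ on the right, and $A$ and $\Z$ on the left, by constant invertible matrices so that $A(a)=\diag(0_d,I)$ and
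\[
\Y_{1,i}(a+h)\sim h^{s_i},\qquad \Z_{i,n}(a+h)\sim h^{t_i}\qquad(i\le d),
\]
where $s_1<\dots<s_d$ and $t_1<\dots<t_d$. Put
\[
L_h:=\diag(h^{t_1+1},\dots,h^{t_d+1},I),\qquad R_h:=\diag(h^{s_1},\dots,h^{s_d},I).
\]
Integrating $A'=-\Z E\Y$, we obtain, as $h\to0$,
\[
L_h^{-1}A(a+h)R_h^{-1}\to\begin{bmatrix}-\mathcal H&*\\0&I\end{bmatrix},\qquad \mathcal H:=\Bigl[\frac1{t_i+s_j+1}\Bigr]_{i,j=1}^d.
\]
The Cauchy matrix $\mathcal H$ is invertible. So the zeros of $\det A$ are isolated, and $X$ is finite. Formula \eqref{Cnew} has the form \eqref{pole}. Assertions 1 and 2 are proved.

\smallskip
\emph{Step 5: the rank.} Consider the row $W:=e_1^T\Y A^{-1}$. The last limit shows that $W_i$ is bounded for $i>d$. For $i\le d$ it gives
\[
W_i(a+h)=-(\al_i+o(1))h^{-t_i-1},\qquad \al:=(1,\dots,1)\mathcal H^{-1}.
\]
The rational function $1-\sum_i\al_i/(t_i+s+1)$ of $s$ has the $d$ zeros $s_j$, so it has $d$ poles. Thus all $\al_i\ne0$.

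For $i\le d$, the $i$-th row of the integral in \eqref{Cnew} differs from its value at $a$ by $O(h^{t_i+1})$. So each scalar solution is a combination of $W_1,\dots,W_d$ plus a bounded function. For a solution $P\hat Y$, the coefficients of this combination are the first $d$ coordinates, in the new basis, of $(\la-\Theta)^{-1}\Z(a)\hat Y(a)$. By controllability, these vectors span $\mathbb C^m$ as $\la$ and $\hat Y$ vary. Therefore $d(a)=d$.
\end{proof}

\section{Main equation solvability}\label{sec:solv}

\begin{thm}\label{thm:fin}
Let $\{\la_{l,k},\be_{l,k}\}$ be arbitrary complex numbers forming simple admissible data. Let $\tilde F\in\mathfrak F_n$ be any model with simple spectral data satisfying \eqref{comp}. Then $I-\tilde R(x)$ has a bounded inverse for all $x\in[0,1]$ outside a finite set $X\subset(0,1)$. The set $X$ and the numbers $\dim\ker(I-\tilde R(x))$ do not depend on the model.
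\end{thm}

In view of Lemma~\ref{lem:ker} and the Fredholm alternative, the theorem follows from Proposition~\ref{prop:dar} once a suitable matrix $\hat F$ is found. The next lemma provides it.

\begin{lem}\label{lem:tail}
Let $S$ be admissible, not necessarily simple. For every sufficiently large $N$, there is $\hat F\in\mathfrak F_n$ whose spectral data are simple and equal $(\la^0_{l,k},\be^0_{l,k})$ for $l\le N$ and $(\la_{l,k},\be_{l,k})$ for $l>N$.
\end{lem}

\begin{proof}
For $N'>N$, let $S'$ agree with $S$ for $N<l\le N'$, and with the data of $F^0$ otherwise. If $N$ is large, then Proposition~\ref{prop:0} shows that $S'$ is simple and satisfies \eqref{comp} with $\tilde F=F^0$. We use the matrices \eqref{A} for this pair. Let $\epsilon$ be the $l_2$ norm of the sequence $\{\xi_l\}_{l>N}$ formed for $S$ and $F^0$. It tends to zero as $N\to\infty$. Constants below do not depend on $x$, $N$ or $N'$.

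We shall show that $S'$ are the spectral data of a matrix $F^0+\diag(f_1,\dots,f_n)$ with $\|f_j\|_{L_2}\le C\epsilon$.

\smallskip
\emph{Step 1: auxiliary determinants.} Extend the indices to all integers by
\[
\Phi^0_{i+n,k}:=\la\Phi^0_{i,k},\qquad \Psi^0_{k,i+n}:=\la^{-1}\Psi^0_{k,i}.
\]
Then $\partial_x\Phi^0_{i,k}=\Phi^0_{i+1,k}$ and $\partial_x\Psi^0_{k,i}=-\Psi^0_{k,i-1}$. Let $\mathbf y_i$ be the row $[\Phi^0_{i,k+1}(x,\la_v)]_v$, and $\mathbf z_i$ the column $[\Psi^0_{k,i}(x,\la_v)]_v$. For $j=\overline{0,n}$, put
\[
D^{(j)}:=D+\sum_{i=1}^j\mathbf z_{i+n}\mathbf y_i,\qquad \mathfrak d_j:=\det(I-BD^{(j)}).
\]
The entries of $D^{(j)}$ are the values at $(\mu,\nu)=(\la_v,\la_{v'})$ of the function
\[
D^{(j)}(\mu,\nu)=\frac1{\nu-\mu}\sum_{i=j+1}^{j+n}\Psi^0_{k,i}(x,\mu)\Phi^0_{i,k'+1}(x,\nu).
\]
It is holomorphic in the product of the doubled discs $U_{l,k}$ and $U_{l',k'}$. Differentiation gives $\partial_xD^{(j)}=\mathbf z_{j+n}\mathbf y_{j+1}$.

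\smallskip
\emph{Step 2: an operator bound.} Fix $j$. For $\mu=(-1)^{n-k}\si^n$ in the doubled disc $U_{l,k}$, the functions
\[
\phi_i(\mu):=\si^{1-i}w_{l,k}^{-1}\Phi^0_{i,k+1}(x,\mu),\qquad \psi_i(\mu):=\si^iw_{l,k}\Psi^0_{k,i}(x,\mu)
\]
are bounded, by \eqref{estw}. With $\nu=(-1)^{n-k'}\si'^n$, define
\[
K(\mu,\nu):=\frac{\si^{j+n}w_{l,k}}{\si'^jw_{l',k'}}D^{(j)}(\mu,\nu)=\sum_{q=1}^n\psi_{j+q}(\mu)\frac{\si^{n-q}\si'^{q-1}}{\nu-\mu}\phi_{j+q}(\nu).
\]
Let $\ga$ be the disjoint union of the contours $\ga_{l,k}$, $N<l\le N'$. We claim that the integral operator $K$ has norm at most $C$ in $L_2(\ga,ds)$. Put $\varsigma:=\si_{l',k'}-\si_{l,k}$ and consider three cases.
\begin{itemize}
\item If $k-k'$ is odd, then $K=O(1/(l+l'))$.
\item If $k-k'$ is even and $|\varsigma|<1$, then $K$ is holomorphic and $(\si'-\si)K$ is bounded in the doubled discs. So $K=O(1)$ by the maximum principle.
\item If $k-k'$ is even and $|\varsigma|\ge1$, then
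\[
\frac{\si^{n-q}\si'^{q-1}}{\si'^n-\si^n}=\frac1{n\varsigma}+O\Bigl(\frac1{\varsigma^2}+\frac1{l+l'}\Bigr).
\]
\end{itemize}
Kernels that are $O(1/(l+l'))$ or $O((1+|\varsigma|)^{-2})$ define bounded operators, by Hilbert's inequality and Schur's test. The remaining matrix $[1/\varsigma]_{|\varsigma|\ge1}$ is bounded in $l_2$ as well. Indeed, rounding $\si_{l,k}$ and $\si_{l',k'}$ to integers turns it into a submatrix of the discrete Hilbert transform, with an error $O((1+|\varsigma|)^{-2})$. This proves the claim.

\smallskip
\emph{Step 3: the logarithmic derivatives.} For $h$ holomorphic in the closed disc $U_{l,k}$, Cauchy's formula gives
\[
\sum_{\eps=0,1}b_v\,(\si^{-n}h)(\la_v)=\int_{\ga_{l,k}}h\theta\,ds,\qquad |\theta|\le C\xi_l.
\]
Here $2\pi i\si^n\theta\,ds=\bigl(\be_{l,k}/(\mu-\la_{l,k})-\be^0_{l,k}/(\mu-\la^0_{l,k})\bigr)d\mu$.

Suppose that $D^{(j)}Bc=\zeta c$ with $c\ne0$ and $\zeta\ne0$. The equation extends the numbers $\si^{j+n}w_{l,k}c_v$ to a function $h$, holomorphic in the discs, with $K\theta h=\zeta h$. Hence $|\zeta|\le C\epsilon$. For large $N$, it follows that $\mathfrak d_j(x)\ne0$ on $[0,1]$ and
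\[
-\frac{\mathfrak d_j'}{\mathfrak d_j}=\sum_{q\ge0}\mathbf y_{j+1}(BD^{(j)})^qB\mathbf z_{j+n}=\sum_{q\ge0}\int_\ga\phi_{j+1}\,\theta\,(K\theta)^q\psi_{j+n}\,ds.
\]
A term with $q\ge1$ is at most $(C\epsilon)^{q+1}$, uniformly in $x$.

To treat the term with $q=0$, write
\[
\Phi^0_{i,k+1}=\sum_z\al_zz^ie^{zx},\qquad \Psi^0_{k,i}=\sum_z\al'_zz^{-i}e^{-zx},
\]
where $z$ runs over the $n$-th roots of $\mu$. Each summand obeys \eqref{estw}, because it is recovered from $n$ consecutive entries by a discrete Fourier transform. So $\phi_{j+1}\psi_{j+n}$ is a sum of terms $\al e^{(z-z')x}$, each bounded on $[0,1]$. The terms with $z=z'$ do not depend on $j$. For $z\ne z'$, apply \eqref{bes} for each fixed value of $\si-\si_{l,k}$, and then integrate over this value. Such terms contribute at most $C\epsilon$ to the norm in $L_2(0,1)$. Consequently, the functions
\[
f_j:=\mathfrak d_j'/\mathfrak d_j-\mathfrak d_{j-1}'/\mathfrak d_{j-1},\qquad j=\overline{1,n},
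\]
satisfy $\|f_j\|_{L_2}\le C\epsilon$.

\smallskip
\emph{Step 4: a change of quasi-derivatives.} Since $\mathfrak d_0\ne0$, relation \eqref{kerA} and Proposition~\ref{prop:dar} give a regular problem with the data $S'$ and $\Phi=P\Phi^0$. By uniqueness, $P$ is the matrix \eqref{P} built from \eqref{A}. The $j$-th leading principal minor of $P(x,0)=I-\Y A^{-1}\Theta^{-1}\Z$ equals $\mathfrak d_j/\mathfrak d_0$. Therefore $P(x,0)=L(x)U(x)$, where $L$ is unit lower-triangular and $U$ is upper-triangular with the diagonal $\mathfrak d_j/\mathfrak d_{j-1}$.

The substitution $Y\mapsto L^{-1}Y$ preserves the class $\mathfrak F_n$, the matrix $E$ and the spectral data. At $\la=0$ the new system has the upper-triangular fundamental matrix $U(x)e^{xF^0}$. So its matrix is $F^0+\diag(f_1,\dots,f_n)$, as required.

\smallskip
\emph{Step 5: the limit.} Let $N'\to\infty$ along a subsequence for which the $f_j$ converge weakly in $L_2$. Denote the limit matrix by $\hat F$. The antiderivatives of the $f_j$ converge uniformly. The substitution $Y_j\mapsto Y_j\exp(-\int_0^xf_j)$ gives systems with uniformly convergent coefficients. So the matrices $\CC(1,\la)$ converge to $\hat\CC(1,\la)$ locally uniformly in $\la$. By Hurwitz's theorem, $\hat F$ has exactly the required eigenvalues. The residues of $M_{k+1,k}$ converge as well.
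\end{proof}

\section{Self-adjoint case}\label{sec:sa}

Put $\la^\dagger:=(-1)^n\bar\la$ and $J:=[(-1)^{j-1}\de_{j+k,n+1}]_{j,k=1}^n$, so that $J^*=J^{-1}=(-1)^{n-1}J$. The \emph{adjoint} of a problem with poles is defined by
\[
F^\dagger:=-J^{-1}F^*J,\qquad \CC^\dagger(x,\la):=J^{-1}(\CC(x,\la^\dagger)^{-1})^*J.
\]
The equality $F=F^\dagger$ is the self-adjointness condition of \cite{B24}, and it holds for $F^0$. The involutive automorphism $T\mapsto J^{-1}(T^{-1})^*J$ preserves unit lower-triangular matrices and the pattern of zeros \eqref{Phi1}. Hence
\begin{equation}\label{adj}
\Phi^\dagger(x,\la)=J^{-1}\Psi(x,\la^\dagger)^*J.
\end{equation}
By \eqref{loc}, passing to the adjoint acts on simple data by the reflection
\[
(k,\la_{l,k},\be_{l,k})\mapsto(n-k,\la_{l,k}^\dagger,\be_{l,k}^\dagger).
\]
We call simple data \emph{symmetric} if their set of triples is invariant under this reflection. This is condition \eqref{sa}, except that for $n=2p$ the $\la_{l,p}$ may now form non-real conjugate pairs. For symmetric admissible data, define
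\[
\kappa:=\begin{cases}
\#\{l\colon\la_{l,p}\in\mathbb R,\ (-1)^{p+1}\be_{l,p}<0\}+\#\{l\colon\operatorname{Im}\la_{l,p}>0\},&n=2p,\\[2pt]
\#\{l\colon(-1)^{p+1}\re\la_{l,p}<0\},&n=2p+1.
\end{cases}
\]
This number is finite by \eqref{as}. For $n=2p+1$, simplicity and symmetry exclude $\re\la_{l,p}=0$.

\begin{thm}\label{thm:ind}
Suppose that, in Theorem~\ref{thm:fin}, the data are symmetric. Then
\[
\sum_{x\in[0,1]}\dim\ker(I-\tilde R(x))=\kappa.
\]
In particular, the main equation fails to be uniquely solvable at no more than $\kappa$ points, and at one point at least if $\kappa>0$.
\end{thm}

We need an elementary lemma.

\begin{lem}\label{lem:sig}
Let $\HA$ be an invertible Hermitian matrix, and let $h$ be a real function of the index with $\sum_vh(v)=0$. Suppose that $\HA_{v,v'}=0$ whenever $h(v)+h(v')>0$. Then the block of $\HA$ with $h=0$ is invertible and has the same signature as $\HA$.
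\end{lem}

\begin{proof}
For $t>0$, the matrix $[t^{-h(v)-h(v')}\HA_{v,v'}]$ is congruent to $\HA$ and has the same determinant. So its limit as $t\to0$ is invertible and has the same signature. The limit is the direct sum of the block with $h=0$ and a matrix of the form $\left[\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right]$, whose signature is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
\emph{Step 1: a monotone Hermitian matrix.} Choose $c=c^\dagger$ such that no number $\la^0_{l,k}-c$ is an eigenvalue of the given data. Apply Lemma~\ref{lem:tail} to the data $\{\la_{l,k}+c,\be_{l,k}\}$, and add $cE$ to the resulting matrix. We obtain $\hat F\in\mathfrak F_n$ with the data $(\la^0_{l,k}-c,\be^0_{l,k})$ for $l\le N$ and the given data for $l>N$. Take $N$ so large that the reflection preserves the set $\{l\le N\}$ and all the indices counted in $\kappa$ belong to this set.

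By Lemma~\ref{lem:ker}, we may use $\hat F$ as the model. Then $V$ is finite, and the reflection induces an involution $v\mapsto v^\dagger$ of $V$. By \eqref{kerA}, we have to compute $\sum_x\dim\ker A(x)$ for the matrix \eqref{A}.

The data of $\hat F$ are symmetric, so $\hat\Phi^\dagger=L(x)\hat\Phi$ by Lemma~\ref{lem:uniq}. Applying the involution to this equality gives $L^*J=JL$. Put $\hat J(x):=JL(x)$. Then $\hat J^*=(-1)^{n-1}\hat J$. Moreover, $\hat J_{i,j}=0$ for $i+j>n+1$, and $\hat J_{i,n+1-i}=(-1)^{i-1}$. Relation \eqref{adj} becomes
\begin{equation}\label{row}
\hat\Psi_{n-k}(x,\la^\dagger)=(-1)^k\hat\Phi_{k+1}(x,\la)^*\hat J(x).
\end{equation}
Put $Y_v:=\hat\Phi_{k+1}(x,\la_v)$ and
\[
\HA_{v,v'}(x):=(-1)^{k+1}A_{v^\dagger,v'}(x)=\frac{(-1)^{k+1}\de_{v^\dagger,v'}}{b_{v'}}+\frac{Y_v^*\hat JY_{v'}}{\la_{v'}-\la_v^\dagger}.
\]
When its denominator vanishes, the last fraction is understood as a limit. The matrix $\HA(x)$ is Hermitian. By \eqref{dD} and \eqref{row}, $\HA'_{v,v'}=\overline{(Y_v)_1}(Y_{v'})_1$, so $\HA'\ge0$.

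The ordered eigenvalues of $\HA(x)$ are thus continuous and nondecreasing. By Theorem~\ref{thm:fin}, they vanish at finitely many points only, and not at $x=0$ or $x=1$. Therefore
\begin{equation}\label{flow}
\sum_x\dim\ker A(x)=\tfrac12\bigl(\sig\HA(1)-\sig\HA(0)\bigr).
\end{equation}

\emph{Step 2: the signature at $x=1$.} By \eqref{Phi1} and \eqref{anti}, the components of $Y_v(1)$ with indices less than $n-k+\eps$ vanish. Put $h(v):=\frac{n-1}2-k+\eps$. Then $\sum_vh(v)=0$, and $Y_v^*\hat JY_{v'}=0$ at $x=1$ whenever $h(v)+h(v')>0$. For such pairs, $\HA_{v,v'}(1)=0$ unless $\la_{v'}=\la_v^\dagger$.

Suppose that $h(v)+h(v')>0$ and $\la_{v'}=\la_v^\dagger$. Then $\eps=\eps'$ by the choice of $c$, and $k+k'\ne n-1$ by simplicity. Two possibilities remain.
\begin{itemize}
\item If $k+k'<n-1$, then the numerator vanishes identically in both spectral parameters. So $\HA_{v,v'}(1)=0$.
\item Otherwise $\eps=1$ and $v'=v^\dagger$. Put $\mu=\la_{v'}$. By \eqref{row} and \eqref{Phi1}, $\hat\Psi_{k'}(1,\mu)\hat\Phi_{k'}(1,\la)\equiv0$. By \eqref{loc}, this product tends to $1+\hat\be_{l',k'}D_{v',v'}(1)$ as $\la\to\mu$. Hence $D_{v',v'}(1)=1/b_{v'}$, and again $\HA_{v,v'}(1)=0$.
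\end{itemize}
So Lemma~\ref{lem:sig} applies. For even $n$, the function $h$ does not take the value zero, and $\sig\HA(1)=0$.

For $n=2p+1$, the block with $h=0$ corresponds to the $2N$ distinct points $\la_{l,p}$ and $\hat\la_{l,p+1}$, $l\le N$. It equals
\[
\Bigl[\frac{(-1)^p\,\overline{y_v}\,y_{v'}}{\overline{\la_v}+\la_{v'}}\Bigr],\qquad y_v:=(Y_v(1))_{p+1}.
\]
All $y_v\ne0$, since the block is invertible. Its principal submatrix over the points with $(-1)^p\re\la_v>0$ is a Gram matrix of exponentials on a half-line, so it is positive definite. In the same way, the submatrix over the other points is negative definite. The first group consists of all $N$ points $\hat\la_{l,p+1}$, by Proposition~\ref{prop:0}, and of $\kappa$ points $\la_{l,p}$. Hence $\sig\HA(1)=(N+\kappa)-(N-\kappa)=2\kappa$.

\smallskip
\emph{Step 3: the signature at $x=0$.} The first $k$ components of $\hat\Phi_{k+1}(0,\la)$ vanish. So the last fraction in $\HA_{v,v'}(0)$ is zero for $k+k'\ge n$. Lemma~\ref{lem:sig} applies with $h(v):=k-n/2$. For odd $n$, it gives $\sig\HA(0)=0$.

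For $n=2p$, the block with $h=0$ is $[(-1)^{p+1}\de_{v^\dagger,v'}/b_{v'}]$, taken over $k=k'=p$. For $\eps=1$, the point $\la_v$ is real, so $v^\dagger=v$. By Step~2, the nondecreasing function $\HA_{v,v}$ vanishes at $x=1$. Hence these $N$ diagonal entries are negative. For $\eps=0$, a real $\la_{l,p}$ gives a diagonal entry with the sign of $(-1)^{p+1}\be_{l,p}$. A conjugate pair gives one positive and one negative eigenvalue. Therefore $\sig\HA(0)=-N+(N-2\kappa)=-2\kappa$.

For both parities, the right-hand side of \eqref{flow} equals $\kappa$.
\end{proof}

\section{Inverse spectral problem}\label{sec:ip}

\begin{ip}
Given data $S$, find a problem with poles that has the spectral data $S$.
\end{ip}

\begin{thm}\label{thm:nsc}
For data $S$ to be the spectral data of a problem with poles, it is necessary and sufficient that they satisfy the asymptotics \eqref{as}. The problem is unique up to equivalence. It can be chosen so that $X=\{a\colon d(a)>0\}$, and near each pole its solutions behave as in Proposition~\ref{prop:dar}.

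If $S$ is simple, then $d(x)=\dim\ker(I-\tilde R(x))$ for all $x\in[0,1]$. If $S$ is also symmetric, then the problem is equivalent to its adjoint, and
\[
\sum_{a\in X}d(a)=\kappa.
\]
\end{thm}

\begin{proof}
The necessity is Lemma~\ref{lem:nec}, and the uniqueness is Lemma~\ref{lem:uniq}. For the sufficiency, take $\hat F$ from Lemma~\ref{lem:tail} and apply Proposition~\ref{prop:dar}. The remaining assertions follow from Lemmas~\ref{lem:ker} and~\ref{lem:uniq} and Theorem~\ref{thm:ind}.
\end{proof}

We return to equation \eqref{eqv}. The class $p_s\in W_2^{s-1}$ is the class of \cite[Theorem~6.4]{B24}, where the equation is written in divergence form. We keep the hypothesis of that theorem on the asymptotics, and omit \eqref{sa} and \eqref{sign}.

We use the local solvability theorem \cite[Theorem~1]{Bloc}. It states the following. Let an equation \eqref{eqv} with coefficients $\tilde p_s\in W_2^{s-1}[0,1]$ have simple spectral data. Then any numbers $\{\la_{l,k},\be_{l,k}\}$ for which $\|\{l^{n-2}\xi_l\}\|_{l_2}$ is sufficiently small are the spectral data of an equation of the same class.

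\begin{cor}\label{cor:eq}
Let $S$ be simple data. Suppose that $\{l^{n-2}\xi_l\}\in l_2$ for some model equation \eqref{eqv} with complex coefficients $\tilde p_s\in W_2^{s-1}[0,1]$ and simple spectral data. Then, outside the finite set $X$, the problem of Theorem~\ref{thm:nsc} is an equation \eqref{eqv} with uniquely determined coefficients
\[
p_s\in W^{s-1}_{2,\mathrm{loc}}([0,1]\setminus X),\qquad s=\overline{0,n-2}.
\]
If $S$ is symmetric, then $i^n\ell_n$ is formally self-adjoint, and the ranks of its poles add up to $\kappa$.
\end{cor}

\begin{proof}
For $n=2$, every $F\in\mathfrak F_2$ corresponds to $p_0=-f_{1,1}'-f_{1,1}^2-f_{2,1}\in W_2^{-1}$. So let $n\ge3$.

Replace the model data with $l>N$ by the given ones. For large $N$, the theorem just quoted gives an equation with these data and coefficients $\hat p_s\in W_2^{s-1}[0,1]$. As in \cite{Bloc}, write $\hat p_0=\hat\si'$. The nonzero entries of $\hat F-F^0$ are then
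\[
\hat f_{n-1,1}=-\hat\si,\qquad \hat f_{n,2}=\hat\si-\hat p_1,\qquad \hat f_{n,k}=-\hat p_{k-1}\quad(3\le k\le n-1).
\]
Apply Proposition~\ref{prop:dar} to this $\hat F$. By \eqref{YZA}, the matrices $\Y$ and $\Z$ belong to $W_2^1$. Moreover, the $j$-th row of $\Y$ belongs to $W_2^{n-j}$, the $k$-th column of $\Z$ belongs to $W_2^{k-1}$, and $A\in W_2^n$. So, locally outside $X$, we have $Q_{j,n}\in W_2^{n-j}$ and $Q_{1,k}\in W_2^{k-1}$. The system with the matrix \eqref{Fnew} reads
\begin{gather*}
Y_k=y^{(k-1)}-\sum_{i<k}(Q_{i,n}y)^{(k-1-i)}+\de_{k,n}\hat\si y,\qquad k=\overline{1,n},\\
Y_n'=(\la+Q_{n,n})y+\sum_{k=1}^n(\hat f_{n,k}-Q_{1,k})Y_k.
\end{gather*}
Substitute the first line into the second. The terms with $y^{(n-1)}$ cancel, and the coefficient of $y^{(s)}$ belongs locally to $W_2^{s-1}$.

The scalar solutions determine the coefficients, which gives the uniqueness. The adjoint problem corresponds to $(-1)^n$ times the formal adjoint of $\ell_n$. So the last assertion follows from Theorem~\ref{thm:nsc}.
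\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Meromorphic coefficients}

The next proposition shows that Theorem~\ref{thm:nsc} applies to all the spectrally meromorphic operators of \cite{GN1,GN2} that are regular at the endpoints. Its proof adapts the argument given in \cite{DG} for $n=2$.

\begin{prop}\label{prop:mer}
Suppose that the coefficients of \eqref{eqv} are meromorphic near $a$, and that all its solutions are meromorphic at $a$ for every $\la$. Then the companion system, with solutions continued analytically around $a$, satisfies \eqref{pole}.
\end{prop}

\begin{proof}
The point $a$ is at worst a regular singular point. The kernel of $\ell_n$ has a basis with distinct integer orders $s_1<\dots<s_n$ at $a$. Their sum is $n(n-1)/2$, since the Wronskian is constant.

Let $\varphi$ be the basis element of order $s_1$. Write $\ell_n=\ell\mathcal D$, where $\mathcal D=\partial-\varphi'/\varphi$, and pass to the operator $\mathcal D\ell$. It again has at worst a regular singular point at $a$. Its monodromy is trivial for $\la\ne0$, and by continuity for $\la=0$. Its exponents are $s_2-1,\dots,s_n-1$ and $s_1+n-1$. So this step changes $\sum s_j^2$ by $2ns_1$.

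After finitely many steps we reach $s_1\ge0$. The exponents are then $0,\dots,n-1$, and the coefficients are holomorphic. Further steps preserve this property, so we may assume that the number of steps is $qn$.

We have obtained a regular operator $\hat\ell_n$ and a monic operator $\mathcal P$ of order $qn$ with $\mathcal P\ell_n=\hat\ell_n\mathcal P$. Expand the operators $\partial^{j-1}\mathcal P$ in powers of $\ell_n$. This shows that $\mathcal P$ acts on the vectors $(y,\dots,y^{(n-1)})^T$ of solutions as a matrix polynomial $\la^q(L(x)+O(1/\la))$, where $L$ is unit lower-triangular. Take $P^{-1}$ to be this polynomial divided by $\la^q$.
\end{proof}

\subsection{Change of one weight number}

In the data of $F^0$, replace one number $\be^0_{l,k}$ by $t\be^0_{l,k}$, where $t\in\mathbb C\setminus\{0\}$. For the matrices \eqref{A}, we get
\[
\det(I-BD(x))=1+(t-1)\Upsilon(x),\qquad \Upsilon(x):=-\be^0_{l,k}\int_0^x\Psi^0_{k,n}(s,\la^0_{l,k})\Phi^0_{1,k+1}(s,\la^0_{l,k})\,ds.
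\]
Here $\Upsilon(0)=0$, and $\Upsilon(1)=1$ by the computation in Step~2 of the proof of Theorem~\ref{thm:ind}. The poles are the solutions of $\Upsilon(a)=1/(1-t)$.

Let $n=2p$ and $k=p$. Then $\Upsilon$ is strictly increasing. For $t<0$ there is exactly one pole, in agreement with $\kappa=1$, and every point of $(0,1)$ occurs for some $t$. For the other values of $t$ there are no poles. So the exceptional set in Theorem~\ref{thm:fin} cannot be dispensed with.

For $n=2$, we have
\[
\Upsilon(x)=x-\frac{\sin2\pi lx}{2\pi l},\qquad p_0=2\bigl(\log(1+(t-1)\Upsilon)\bigr)''.
\]
Thus $p_0\sim-6(x-a)^{-2}$ if $la$ is an integer, and $p_0\sim-2(x-a)^{-2}$ otherwise. The pole has rank one in both cases. This shows that the index formula counts the ranks of the poles and not the multiplicities of the zeros of the determinant.

\end{document}
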